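\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}

\title{Positive Forms and Schur Positivity\\ of Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all parameters $0<q,t<1$ for which the Macdonald polynomial of a rectangle with $m$ columns is a nonnegative combination of Schur functions. This happens exactly when $t\le q^{m-1}$ or $t$ is a positive integer power of $q$, whatever the number of rows. Each Schur coefficient is expressed as the trace of a product of Yang--Baxter operators. The product is the ratio of two symmetric bilinear forms, and both forms are shown to be positive semidefinite. Positivity persists when an arbitrary hook is removed from the rectangle or attached below it. For these shapes it follows that the polynomials in Haglund's conjecture on $J_\mu(q,q^k)$ take nonnegative values for every $k$ and every $q>0$. The conjecture itself, which concerns their coefficients, is not proved. As an application, every irreducible character of $U(m)$ has nonnegative mean in the circular $\beta$-ensemble if and only if $(m-1)\beta\le2$ or $2/\beta$ is an integer.
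\end{abstract}

\section{Introduction}

Macdonald polynomials can be built up from constants by steps taken in the Hecke algebra of type $A$. Dunkl and Luque \cite{DL} carried out this construction for polynomials with values in any irreducible Hecke module. Dunkl \cite{D19,D21} supplied inner products in which the generators are self-adjoint, and worked out in detail the modules spanned by subsets of $\{1,\dots,N\}$. He showed that these inner products are positive-definite when $t$ lies between $q^{1/N}$ and $q^{-1/N}$. The proof rests on the fact that the squared norms factor completely. Most quantities in Macdonald theory do not factor, and little is known about their signs. Here we use positive forms to determine the signs of one such family, the coefficients in the Schur expansion of $P_\mu(x;q,t)$. For a single row these coefficients are essentially the content products which occur in the norm formula of \cite[Section~3.3]{D21}, with $q$ and $t$ interchanged.

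The main open problem about this expansion is Haglund's conjecture (see \cite{Y12,Bh}). Let $J_\mu$ be the integral form of $P_\mu$ and let $k$ be a positive integer. The conjecture says that the coefficient of $s_\lambda$ in $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ lies in $\mathbb N[q]$. No plethystic substitution is made, so this is a different problem from the positivity of the $q,t$-Kostka polynomials. Yoo \cite{Y12,Y15} treated one row, two columns and certain hook cases, and Bhattacharya \cite{Bh} treated pairs of multiplicity one. Versions for Jack polynomials were proposed in \cite{AHW}, and other expansions of $J_\mu$ appear in \cite{HW,HKOY}. For $k=1$ the polynomial $P_\mu$ is a Schur function. For $k=2$ its limit at $q=1$ is the restriction of a spherical function to a unitary group, which explains the signs. For $k\ge3$ we know of no earlier result giving even the signs of all the coefficients for general rectangles, and this includes $q=1$.

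Write $q=t^\alpha$ and set
\begin{gather}\label{Wset}
\cW_m:=\{\alpha>0\colon (m-1)\alpha\le1\}\cup\big\{1,\tfrac12,\tfrac13,\dots\big\}.
\end{gather}
We prove that $P_{(m^r)}(x;q,t)$ is Schur positive if and only if $\alpha\in\cW_m$ (Theorem~\ref{rect}). The answer consists of an interval and some isolated points, and does not depend on $r$. In particular Haglund's values $t=q^k$ are the only ones at which all rectangles are Schur positive. At these values we also prove Schur positivity for every rectangle with a hook removed or attached (Theorem~\ref{hooks}). This four-parameter class contains all partitions with two rows or two columns, and all hooks. Finally, the same set $\cW_m$ decides when the Macdonald measure, or Dyson's circular ensemble, is a positive-definite measure on $U(m)$ (Theorem~\ref{torus}). These results concern values at real parameters. They do not give positivity of the coefficients of the powers of $q$, and they do not cover arbitrary shapes.

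Two known ideas enter the proof. The first is the recursive construction of $P_\mu$ from a family of polynomials satisfying exchange relations. It is due to Kasatani and Takeyama \cite{KT}, Cantini, de Gier and Wheeler \cite{CGW}, and Corteel, Mandelshtam and Williams \cite{CMW}; see \cite{KOS} for connections with vertex models. The second is the deformation argument by which Stein \cite{St} and Tadi\'c \cite{Ta} constructed complementary series of general linear groups; see \cite{BM} for the Hecke algebra setting. The new point is that for a rectangle the recursion computes the trace of the ratio of two forms of complementary series type.

Section~\ref{sec2} collects the facts about Macdonald polynomials and proves that the condition $\alpha\in\cW_m$ is necessary. In Section~\ref{sec3} the polynomials are written as traces on tensor powers of a module spanned by subsets. The bilinear forms are introduced and shown to be semidefinite in Section~\ref{sec4}. The main theorems are proved in Section~\ref{sec5}, and the conclusion describes what remains open.

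\section{Macdonald polynomials}\label{sec2}

\subsection{Definitions and Hecke operators}

Throughout, $0<q,t<1$ and $q=t^\alpha$. We use the notation of \cite{Mac}. Thus $\le$ is the dominance order, $\mu'$ is the conjugate partition, and $P_\mu=P_\mu(x;q,t)$ is monic. The coefficients of $P_\mu$ are continuous on the square $0<q,t<1$. Identities may therefore be proved for \emph{generic}, that is, algebraically independent, $q$ and $t$.

The Hecke algebra acts on polynomials in $x_1,\dots,x_N$ by the scalar case of the operators in \cite[Section~3.1]{D21}. With $s_i$ the transposition of $i$ and $i+1$, set
\begin{gather*}
T_ip:=(1-t)x_{i+1}\frac{p-s_ip}{x_i-x_{i+1}}+t\,s_ip,\qquad wp:=p(qx_N,x_1,\dots,x_{N-1}),\\
\xi_i:=t^{i-1}T_i\cdots T_{N-1}wT_1^{-1}\cdots T_{i-1}^{-1}.
\end{gather*}
Then $(T_i-t)(T_i+1)=0$, and $T_ip=tp$ if and only if $s_ip=p$. The operator $T_i$ commutes with multiplication by $s_i$-invariant polynomials, and
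\begin{gather}\label{Tx}
T_i(x_ip)=x_{i+1}(T_i+1-t)p.
\end{gather}
The polynomial $P_\mu$ is an eigenfunction of $\sum_i\xi_i$ with eigenvalue $\sum_iq^{\mu_i}t^{N-i}$ (see \cite{BF}). For generic parameters these eigenvalues are distinct.

We need the two Cauchy identities \cite[VI~(4.13), (5.4)]{Mac}
\begin{gather}
\sum_\mu b_\mu P_\mu(x)P_\mu(y)=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty},\qquad b_\mu>0,\label{C1}\\
\sum_\mu P_\mu(x;q,t)P_{\mu'}(y;t,q)=\prod_{i,j}(1+x_iy_j).\label{C2}
\end{gather}
In $r$ variables the $P_\mu$ are orthogonal on the torus for the weight
\[
\Delta(x;q,t):=\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}
\]
\cite[VI~(9.5)]{Mac}. Suppose $\mu$ is contained in the rectangle $R=(m^r)$. Its \emph{complement} in $R$ is $\bar\mu:=(m-\mu_r,\dots,m-\mu_1)$. Orthogonality and triangularity give
\begin{gather}\label{inv}
(x_1\cdots x_r)^mP_\mu\big(x_1^{-1},\dots,x_r^{-1}\big)=P_{\bar\mu}(x_1,\dots,x_r).
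\end{gather}
The coefficient of $P_R$ in $P_\kappa P_\nu$ vanishes unless $\kappa,\nu\subset R$, and it can be computed in $r$ variables. By \eqref{inv} and orthogonality it vanishes unless $\nu=\bar\kappa$. Hence, by the theory of skew functions \cite[VI.7]{Mac}, there are constants $c_\kappa$ with
\begin{gather}\label{split}
P_R(x,y)=\sum_{\kappa\subset R}c_\kappa P_{\bar\kappa}(x)P_\kappa(y).
\end{gather}

\subsection{Schur coefficients}

\begin{Definition}
The numbers $S_{\mu\lambda}=S_{\mu\lambda}(q,t)$ are defined by $P_\mu=\sum_{\lambda\le\mu}S_{\mu\lambda}s_\lambda$, in infinitely many variables. The function $P_\mu$ is \emph{Schur positive} if $S_{\mu\lambda}\ge0$ for all $\lambda$.
\end{Definition}

\begin{Lemma}\label{symm}
$(i)$ If $\lambda,\mu\subset(m^L)$ have complements $\bar\lambda,\bar\mu$, then $S_{\mu\lambda}=S_{\bar\mu\bar\lambda}$.

$(ii)$ Suppose $t=q^k$ with $k$ a positive integer, $\ell(\mu)\le r$ and $L\ge|\mu|=|\lambda|$. Then $S_{\mu\lambda}=0$ unless $\ell(\lambda)\le kr$. In that case $S_{\mu\lambda}$ is a positive multiple of $S_{\bar\mu\bar\lambda}$, where $\bar\mu$ is the complement of $\mu$ in $((kL)^r)$ and $\bar\lambda$ is the complement of $\lambda$ in $(L^{kr})$.
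\end{Lemma}

\begin{proof}
For $(i)$, apply \eqref{inv} in $L$ variables to both sides of the Schur expansion. For $(ii)$, let $x^{(k)}$ be the list of the $kr$ quantities $q^jx_i$ with $0\le j<k$ and $1\le i\le r$. The right side of \eqref{C1} equals $\sum_\lambda s_\lambda(x^{(k)})s_\lambda(y)$, so
\[
s_\lambda\big(x^{(k)}\big)=\sum_{\ell(\mu)\le r}b_\mu S_{\mu\lambda}P_\mu(x_1,\dots,x_r).
\]
The left side is zero if $\ell(\lambda)>kr$. Otherwise invert the $x_i$ and multiply by $(x_1\cdots x_r)^{kL}$. The left side becomes a power of $q$ times $s_{\bar\lambda}(x^{(k)})$, and $P_\mu$ becomes $P_{\bar\mu}$.
\end{proof}

\begin{Proposition}\label{nec}
Let $R=(m^r)$, $0\le j<m$ and $\lambda=(m^{r-1},m-j,1^j)$. Then
\begin{gather}\label{hookc}
S_{R\lambda}=\frac{(q;q)_{m-1}}{(q;q)_j(q;q)_{m-1-j}}\prod_{i=1}^j\frac{q^i-t}{1-tq^{m-i}}.
\end{gather}
If $\alpha\notin\cW_m$ then one of these numbers is negative, and so is its limit as $t\to1$ with $\alpha$ fixed.
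\end{Proposition}

\begin{proof}
Two uses of Lemma~\ref{symm}$(i)$, in the rectangles $(m^L)$ and $(m^{L-r+1})$ with $L$ large, reduce the formula to $r=1$. By \eqref{C1} with a single $y$-variable and \cite[I.3, Example~3]{Mac},
\[
S_{(m)\lambda}=\frac{(q;q)_m}{(t;q)_m}\prod_{(a,b)\in\lambda}\frac{q^{a-1}-tq^{b-1}}{1-q^{h(a,b)}},
\]
where $h$ is the hook length. For $\lambda=(m-j,1^j)$ this is \eqref{hookc}. Suppose $\alpha\notin\cW_m$, and let $j$ be the least integer with $j\alpha>1$. Then $j\le m-1$, and $i\alpha<1$ for $i<j$. Exactly one factor in \eqref{hookc} is negative. The factors tend to $(1-i\alpha)/(1+(m-i)\alpha)$, which have the same signs.
\end{proof}

\section{Macdonald polynomials as traces}\label{sec3}

\subsection{Modules spanned by subsets}

Fix $r\ge1$ and $N\ge2r+1$. Let $V$ be the real vector space with an orthonormal basis $e_I$ labeled by the $r$-element subsets $I\subset\{1,\dots,N\}$. Let $\chi_I$ be the indicator function of $I$, let $x^I:=\prod_{i\in I}x_i$, and let $I-1$ be the shift of $I$ modulo $N$.

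\begin{Definition}
For $1\le i<N$ set $X_i^+e_I:=e_{s_iI}$ if $i\notin I$ and $i+1\in I$, and $X_i^+e_I:=0$ otherwise. Let $X_i^-$ be the transpose of $X_i^+$. Also set
\[
K_ie_I:=t^{(\chi_I(i)-\chi_I(i+1))/4}e_I,\qquad D(x)e_I:=x^Ie_I,\qquad \pi(z)e_I:=z^{\chi_I(1)}e_{I-1}.
\]
On tensor products $K_i$ and $D(x)$ act diagonally, and $X_i^\pm$ acts by $X_i^\pm\otimes K_i+K_i^{-1}\otimes X_i^\pm$.
\end{Definition}

This makes $V$ the $r$th fundamental module of the quantum group $\cU=U_v(\mathfrak{gl}_N)$, where $v=t^{1/2}$. On each $V^{\otimes m}$ the operators $X_i^+$ and $X_i^-$ remain transposes of each other, and the irreducible summands have Schur polynomials as characters. Let $H_\lambda\subset V^{\otimes m}$ be the space of vectors of weight $\lambda$ killed by all $X_i^+$. For any operator $Z$ commuting with $\cU$,
\begin{gather}\label{chartr}
\Tr(ZD(x))=\sum_\lambda\Tr(Z|H_\lambda)\,s_\lambda(x).
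\end{gather}
The square $V\otimes V$ is the orthogonal sum of irreducible modules $V_j$, $0\le j\le r$, with highest weights $(2^{r-j},1^{2j})$. Every $e_I\otimes e_I$ lies in $V_0$.

\begin{Definition}
Let $\check R(z)$ be the operator on $V\otimes V$ which acts on $V_j$ by the scalar
\begin{gather}\label{eig}
\rho_j(z):=\prod_{i=1}^j\frac{z-t^i}{1-zt^i}.
\end{gather}
\end{Definition}

Thus $\check R(z)$ is symmetric for real $z$, it commutes with $\cU$, and $\check R(z)\check R(1/z)=1$. Also $\check R(1)=1$, and $\check R(t)$ is the orthogonal projection onto $V_0$.

Define $X_0^\pm$ and $K_0$ by conjugating $X_1^\pm$ and $K_1$ by $\pi(z)$. With these additional generators $V$ becomes a fundamental module $V(z)$ of $U_v(\widehat{\mathfrak{sl}}_N)$. Conjugation by $\pi(z)$ permutes the generators cyclically. We use the following standard results, which hold because $t$ is not a root of unity. Part $(i)$ is in \cite{DO,AK}. Part $(ii)$ is a case of the irreducibility criteria in \cite{LNT,MTZ}.

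\begin{Theorem}\label{known}
$(i)$ The operator $\check R(z_2/z_1)$ is a homomorphism $V(z_1)\otimes V(z_2)\to V(z_2)\otimes V(z_1)$, and these modules are irreducible for generic $z_2/z_1$. The Yang--Baxter equation holds:
\[
\check R_{12}(z)\check R_{23}(zz')\check R_{12}(z')=\check R_{23}(z')\check R_{12}(zz')\check R_{23}(z).
\]
$(ii)$ Let $W$ be an irreducible submodule of $V(zt^{\ell-1})\otimes\cdots\otimes V(zt)\otimes V(z)$ containing $e_{\{1,\dots,r\}}^{\otimes\ell}$. Then $W$ is an evaluation $($Kirillov--Reshetikhin$)$ module of highest weight $(\ell^r)$, and $W\otimes W$ is irreducible.
\end{Theorem}

\subsection{Diagonal entries}

\begin{Definition}
Set $C_{IJ}(z):=\langle\check R(z)(e_I\otimes e_J),e_I\otimes e_J\rangle$. For fixed $i<N$, call $I$ \emph{neutral} if it contains both or neither of $i$, $i+1$. The other sets occur in pairs $I^+$, $I^-$ with $i\in I^+$ and $I^-=s_iI^+$.
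\end{Definition}

\begin{Lemma}\label{Crel}
Fix $i<N$. If $J$ is neutral then $C_{I^+J}=C_{I^-J}$. If $I$ is neutral then $C_{IJ^+}=C_{IJ^-}$. Furthermore
\begin{gather}
C_{I^+J^+}=C_{I^-J^-},\qquad C_{I^+J^-}=(1-t)C_{I^+J^+}+tC_{I^-J^+},\label{Cex}\\
C_{I-1,J-1}(z)=z^{\chi_I(1)-\chi_J(1)}C_{IJ}(z).\label{Ccyc}
\end{gather}
\end{Lemma}

\begin{proof}
Under $X_i^\pm$ and $K_i$ the space $V\otimes V$ splits orthogonally into subspaces spanned by one, two or four basis vectors. The compression of $\check R(z)$ to each subspace commutes with these operators. On a two-dimensional subspace it is therefore a scalar, which proves the first two statements.

A four-dimensional subspace has the basis $e_{\pm\pm}=e_{I^\pm}\otimes e_{J^\pm}$. The compression is a scalar $a$ on the span of $e_{++}$, $e_{+-}+t^{1/2}e_{-+}$, $e_{--}$, and a scalar $b$ on the orthogonal line. Its diagonal entries at $++$, $+-$, $-+$, $--$ are
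\[
a,\qquad\frac{a+tb}{1+t},\qquad\frac{ta+b}{1+t},\qquad a.
\]
This gives \eqref{Cex}.

Let $z=z_2/z_1$ be generic. The operator $(\pi(z_2)\otimes\pi(z_1))^{-1}\check R(z)(\pi(z_1)\otimes\pi(z_2))$ is a homomorphism $V(z_1)\otimes V(z_2)\to V(z_2)\otimes V(z_1)$ which fixes each $e_I\otimes e_I$. So it equals $\check R(z)$. Comparing diagonal entries gives \eqref{Ccyc}.
\end{proof}

For example, let $r=1$ and $i<j$. Then \eqref{eig} gives $C_{\{i\}\{j\}}=\frac{1-t}{1-zt}$ and $C_{\{j\}\{i\}}=\frac{z(1-t)}{1-zt}$, in agreement with \eqref{Ccyc}.

\begin{Lemma}\label{Cpos}
If $0<z<1$ then $C_{IJ}(z)>0$ for all $I$, $J$.
\end{Lemma}

\begin{proof}
Encode $(I,J)$ by a word of length $N$. A position gets the letter $\mathsf a$, $\mathsf b$, $\mathsf 2$ or $\mathsf 0$ according as it lies in $I$ only, in $J$ only, in both or in neither. By Lemma~\ref{Crel}, moving a letter $\mathsf b$ past $\mathsf0$ or $\mathsf2$ does not change $C$, while
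\[
C(\cdots\mathsf{ab}\cdots)=(1-t)C(\cdots\mathsf{20}\cdots)+tC(\cdots\mathsf{ba}\cdots),\qquad C(\mathsf b\cdots)=zC(\cdots\mathsf b).
\]
Use induction on the number $p$ of letters $\mathsf a$. If $p=0$ then $C=1$. Otherwise move one letter $\mathsf b$ to the left end, transfer it to the right end, and move it left to its original place. This expresses $(1-zt^p)C$ as a positive combination of $p$ values of $C$ on words with $p-1$ letters $\mathsf a$.
\end{proof}

\subsection{The trace formula}

\begin{Definition}
For real $u$, not a negative integer, let $A_j(u)$ be $\check R(t^u)$ acting on factors $j$ and $j+1$ of $V^{\otimes m}$. Set
\[
\Theta_j:=A_{j-1}((j-1)\alpha)\cdots A_2(2\alpha)A_1(\alpha),\qquad\Theta:=\Theta_m.
\]
Define polynomials by $f_I^{(1)}:=x^I$ and $f_J^{(j+1)}:=x^J\sum_IC_{IJ}(q^j)f_I^{(j)}$.
\end{Definition}

The polynomials $f_I^{(j)}$ transform like the fermionic monomials in \cite[Definition~2.3]{D21}, with the eigenvalue $-1$ replaced by $t$.

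\begin{Proposition}\label{exch}
For each $j$ the polynomials $f_I=f_I^{(j)}$ satisfy
\[
T_if_I=tf_I\quad(I\text{ neutral}),\qquad T_if_{I^+}=f_{I^-},\qquad wf_I=q^{j\chi_I(1)}f_{I-1}.
\]
\end{Proposition}

\begin{proof}
This is immediate for $j=1$. Assume it for $j$, and put $g_J:=\sum_IC_{IJ}(q^j)f_I$. The quadratic relation gives $T_if_{I^-}=(t-1)f_{I^-}+tf_{I^+}$, so $f_{I^+}+f_{I^-}$ is $s_i$-invariant. If $J$ is neutral then $g_J$ is $s_i$-invariant by Lemma~\ref{Crel}, and so is $x^Jg_J$.

By \eqref{Tx} the second relation for $j+1$ amounts to $(T_i+1-t)g_{J^+}=g_{J^-}$. The operator $T_i+1-t$ fixes $f_I$ for neutral $I$, and then $C_{IJ^+}=C_{IJ^-}$. It sends $C_{I^+J^+}f_{I^+}+C_{I^-J^+}f_{I^-}$ to
\[
\big((1-t)C_{I^+J^+}+tC_{I^-J^+}\big)f_{I^+}+C_{I^+J^+}f_{I^-}=C_{I^+J^-}f_{I^+}+C_{I^-J^-}f_{I^-},
\]
by \eqref{Cex}. Finally, by \eqref{Ccyc},
\[
w\big(x^Jg_J\big)=q^{\chi_J(1)}x^{J-1}\sum_IC_{IJ}(q^j)q^{j\chi_I(1)}f_{I-1}=q^{(j+1)\chi_J(1)}x^{J-1}g_{J-1}.\qedhere
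\]
\end{proof}

\begin{Theorem}\label{trace}
Let $R=(m^r)$. Then
\[
P_R(x_1,\dots,x_N)=\sum_If_I^{(m)}=\Tr(\Theta D(x)).
\]
Consequently $S_{R\lambda}=\Tr(\Theta|H_\lambda)$ whenever $\ell(\lambda)\le N$.
\end{Theorem}

\begin{proof}
Consider the diagonal entry of $\Theta$ at $e_{I_1}\otimes\cdots\otimes e_{I_m}$. Only $A_1$ acts on the first factor, so $A_1$ must return $e_{I_1}$ there. It preserves weights, so it also returns $e_{I_2}$ in the second factor. Repeating the argument shows that the entry is
\begin{gather}\label{diag}
\prod_{j=1}^{m-1}C_{I_jI_{j+1}}(q^j).
\end{gather}
This proves the second equality.

For the first, take generic parameters and write $f_I=f_I^{(m)}$. All exponents in $f_I$ are at most $m$, and the exponent $m$ occurs only at positions in $I$. The coefficient of $(x^I)^m$ is $1$. By Proposition~\ref{exch} the sum $P:=\sum_If_I$ is symmetric. The coefficients of the $(x^I)^m$ show that every symmetric element of the span of the $f_I$ is a multiple of $P$.

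This span is stable under $T_i^{\pm1}$ and $w$, hence under $\sum_i\xi_i$. So $P$ is an eigenfunction of $\sum_i\xi_i$, and is a multiple of some $P_\kappa$. Since $x^R$ occurs in $P$ we have $\kappa\ge R$. The bound on the exponents gives $\kappa_1\le m$. Thus $\kappa=R$, and the multiple is $1$. The last statement follows from \eqref{chartr}.
\end{proof}

\begin{Example}
For $m=2$ the Schur coefficients are the eigenvalues \eqref{eig} at $z=q$. Thus
\[
P_{(2,2)}=s_{(2,2)}+\frac{q-t}{1-qt}s_{(2,1,1)}+\frac{(q-t)(q-t^2)}{(1-qt)(1-qt^2)}s_{(1,1,1,1)}.
\]
For $m\ge3$ the factors of $\Theta$ do not commute. When $\alpha=1/k$, each factor $A_j(j\alpha)$ with $j>k$ has a negative eigenvalue. So the signs cannot be read off from the factors.
\end{Example}

\subsection{Removing a hook}

Let $\eta=(a,1^{b-1})$ with $1\le a\le m$ and $1\le b\le r$, and let $\bar\eta$ be its complement in $R=(m^r)$. Take $N=n+b$ with $n\ge2mr$. Put $Y:=\{n+1,\dots,N\}$ and $y_i:=x_{n+i}$.

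\begin{Definition}
Let $\Pi$ be the orthogonal projection of $V^{\otimes m}$ onto the span of the vectors $e_{I_1}\otimes\cdots\otimes e_{I_m}$ with $I_m\supset Y$. It acts on the last factor only.
\end{Definition}

\begin{Proposition}\label{hooktr}
The coefficient of $y^\eta=y_1^ay_2\cdots y_b$ in $\Tr(\Pi\Theta D(x))$ equals $c\,P_{\bar\eta}(x_1,\dots,x_n)$ for some $c>0$.
\end{Proposition}

\begin{proof}
Write $f_I=f_I^{(m)}$. For $S\subset Y$ and $0\le p\le b$ set
\[
F_S:=\sum_{I\cap Y=S}f_I,\qquad F_p:=\sum_{\#S=p}F_S.
\]
By \eqref{diag} the trace equals $F_b$. Assume first that the parameters are generic.

Let $\mathcal L$ be the span of the products $P_{\bar\kappa}(x_1,\dots,x_n)y^\gamma$ with $\kappa\subset R$ and $\gamma^+\le\kappa$. Here $\gamma^+$ is the nonincreasing rearrangement of $\gamma$. This space is stable under the substitutions $y_i\mapsto qy_i$, and under $T_i$ for $n<i<N$. By \eqref{split} it contains $P_R$. We claim that it contains $F_b$.

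For $0\le j\le b$ let $Y_j$ consist of the last $j$ elements of $Y$. The polynomial $w^jP_R$ is obtained from $P_R$ by multiplying the last $j$ variables by $q$, so it lies in $\mathcal L$. By Proposition~\ref{exch},
\[
w^jP_R=\sum_Sz^{\#(S\cap Y_j)}F_S,\qquad z=q^m.
\]
Let $\mathcal E$ be the idempotent symmetrizer of the Hecke algebra generated by $T_{n+1},\dots,T_{N-1}$ (see \cite[Section~4.2]{D21}). Let $\iota(S)$ be the number of pairs $i<i'$ in $Y$ with $i\notin S$ and $i'\in S$. From $\mathcal ET_i=t\mathcal E$, $T_iF_{S^+}=F_{S^-}$ and $\mathcal EF_p=F_p$ we get
\[
\mathcal EF_S=\frac{t^{\iota(S)}}{\sum_{\#S'=p}t^{\iota(S')}}F_p,\qquad p=\#S.
\]
Hence $\mathcal Ew^jP_R=\sum_{p=0}^bM_{jp}F_p$, where $M_{jp}$ is rational in $z$ and $t$. At $t=0$ its value is $z^{\max(0,j+p-b)}$. Subtracting from each row the preceding one shows that this matrix has determinant $\pm(z-1)^b$. So $(M_{jp})$ is invertible for generic parameters, and the claim follows.

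Let $F$ be the coefficient of $y^\eta$ in $F_b$. By the claim, $F$ is a combination of the $P_{\bar\kappa}$ with $\kappa\ge\eta$. If $\kappa>\eta$ then $\ell(\kappa)<b$, so $\bar\kappa$ has more than $r-b$ parts equal to $m$. On the other hand each monomial of $F$ has at most $r-b$ exponents equal to $m$, because $I\supset Y$ in every term of $F_b$. The same holds for the monomials of $P_{\bar\eta}$. If some $P_{\bar\kappa}$ with $\kappa>\eta$ occurred in $F$, then for a maximal such $\bar\kappa$ the monomial $x^{\bar\kappa}$ would occur in $F$. This is impossible, so $F=cP_{\bar\eta}$, where $c$ is the coefficient of $x^{\bar\eta}$ in $F$. By continuity this holds for all $0<q,t<1$.

The number $c$ is the sum of the products \eqref{diag} over the sequences with $I_m\supset Y$ and $\prod_jx^{I_j}=x^{\bar\eta}y^\eta$. Each product is positive by Lemma~\ref{Cpos}. To find one such sequence, fill row $i$ of $\bar\eta\subset R$ with the number $i$. Fill the last $a$ cells of the last row of $R$ with $n+1$, and the remaining $b-1$ cells of the last column with $n+2,\dots,N$. The columns give the sets $I_j$. Thus $c>0$.
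\end{proof}

\section{Symmetric bilinear forms}\label{sec4}

\subsection{Steps}

Let $\gamma\in\mathbb R^m$ have distinct entries. To the step which interchanges the entries in positions $j$ and $j+1$ we attach the operator $A_j(\gamma_{j+1}-\gamma_j)$.

\begin{Definition}
Let $\delta$ be a rearrangement of $\gamma$. Suppose $\gamma_j-\gamma_i$ is not a negative integer whenever $i<j$ and the order of $\gamma_i$, $\gamma_j$ is reversed in $\delta$. Then $A(\delta,\gamma)$ is the product of the operators along a shortest sequence of steps from $\gamma$ to $\delta$, the first step acting first. If $-\gamma$ is such a rearrangement, set $B(\gamma):=A(-\gamma,\gamma)$.
\end{Definition}

By Theorem~\ref{known}$(i)$ the operator $A(\delta,\gamma)$ is well defined and is a homomorphism $\bigotimes_jV(t^{\gamma_j})\to\bigotimes_jV(t^{\delta_j})$. It is invertible if no reversed pair has an integer difference. Whenever the operators on the left are defined,
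\begin{gather}\label{comp}
A(\varepsilon,\delta)A(\delta,\gamma)=A(\varepsilon,\gamma),\qquad A(\delta,\gamma)^{\mathsf T}=A(-\gamma,-\delta).
\end{gather}
The first rule follows from the Yang--Baxter equation and $A_j(u)A_j(-u)=1$. The second holds for a single step because $A_j(u)$ is symmetric, and hence in general. Therefore $B(\gamma)$ is symmetric, and
\begin{gather}\label{congr}
B(\gamma)=A(\delta,\gamma)^{\mathsf T}B(\delta)A(\delta,\gamma).
\end{gather}

\begin{Definition}
For $1\le j\le m$ let $G_j$ be $B(\gamma)$ acting on the first $j$ factors of $V^{\otimes m}$, where $\gamma_i=\alpha\big(i-\frac{j+1}2\big)$ for $1\le i\le j$. In particular $G_1=1$.
\end{Definition}

Here $-\gamma$ is the reversal of $\gamma$, and every step has a positive argument. So $G_j$ is defined for all $\alpha>0$.

\begin{Lemma}\label{ratio}
For $2\le j\le m$,
\[
G_j=G_{j-1}\Theta_j,\qquad\Theta(\ker G_j)\subset\ker G_{j-1}\subset\ker G_j.
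\]
\end{Lemma}

\begin{proof}
To reverse $\gamma$, first move $\gamma_1$ to the end. This contributes $\Theta_j$. The first $j-1$ entries then form an arithmetic progression with difference $\alpha$, and reversing them contributes $G_{j-1}$. This proves the formula. Its transpose is $G_j=\Theta_j^{\mathsf T}G_{j-1}$, which gives the second inclusion. Write $\Theta=Z\Theta_j$. The operator $Z$ acts only on the factors $j,\dots,m$, so it commutes with $G_{j-1}$. Thus $G_{j-1}\Theta=ZG_j$, which gives the first inclusion.
\end{proof}

If $G_{m-1}$ is invertible then $\Theta=G_{m-1}^{-1}G_m$. At the isolated points of $\cW_m$ both forms are degenerate, and the next result allows for this.

\begin{Proposition}\label{postr}
Suppose $m\ge2$, and $G_{m-1}$ and $G_m$ are positive semidefinite. Let $Q$ be an orthogonal projection acting on the last factor of $V^{\otimes m}$. Let $H$ be a subspace which is stable under $Q$ and all $A_j(u)$. Then $\Tr(Q\Theta|H)\ge0$. Also $\Tr(\Theta|H)>0$ if and only if $G_mH\ne0$.
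\end{Proposition}

\begin{proof}
The projection $Q$ commutes with $G_j$ for $j<m$. Put $H_0:=H\cap\ker G_{m-1}$. By Lemma~\ref{ratio} both $Q$ and $\Theta$ preserve $H_0$, and $Q\Theta$ maps $\ker G_j$ into $\ker G_{j-1}$. Since $\ker G_1=0$, the operator $Q\Theta$ is nilpotent on $H_0$. So the trace may be computed on $H/H_0$.

On this quotient $(f,g):=\langle G_{m-1}f,g\rangle$ is a positive-definite inner product. For it $Q$ is again an orthogonal projection. Since $(\Theta f,g)=\langle G_mf,g\rangle$, the operator $\Theta$ is self-adjoint and positive semidefinite. Hence $\Tr(Q\Theta)=\Tr(Q\Theta Q)\ge0$. For $Q=1$ the trace vanishes exactly when the form $\langle G_mf,g\rangle$ vanishes on $H$, that is, when $G_mH=0$.
\end{proof}

\subsection{Strings}

A \emph{string} of length $\ell$ is a sequence $(c,c+1,\dots,c+\ell-1)$. Its \emph{center} is the mean of its entries. Let $W_\ell\subset V^{\otimes\ell}$ be the intersection of the ranges of the projections $A_j(1)$, $1\le j<\ell$. In particular $W_1=V$.

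\begin{Lemma}\label{string}
The operator $E_\ell$ which reverses a string of length $\ell$ is the orthogonal projection onto $W_\ell$. The character of $W_\ell$ is $s_{(\ell^r)}$, and $W_\ell$ satisfies the hypothesis of Theorem~$\ref{known}(ii)$.
\end{Lemma}

\begin{proof}
The reversal can begin with any step, so $E_\ell$ is divisible on the right by each $A_j(1)$. Thus $E_\ell$ kills $\sum_j\ker A_j(1)=W_\ell^\perp$. On $W_\ell$ each $A_j(u)$ is the identity. This proves the first statement.

Now take $m=\ell$ and $\alpha=1$, so that $E_\ell=G_\ell$. Then $\Theta$ is the identity on $W_\ell$, and it is nilpotent on $W_\ell^\perp=\ker G_\ell$ by Lemma~\ref{ratio}. By Theorem~\ref{trace} the character of $W_\ell$ is $P_{(\ell^r)}(x;t,t)=s_{(\ell^r)}(x)$. Hence $W_\ell$ is already irreducible under $\cU$. It contains $e_{\{1,\dots,r\}}^{\otimes\ell}$. As the range of the homomorphism $E_\ell$, it is a submodule of $V(zt^{\ell-1})\otimes\cdots\otimes V(z)$.
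\end{proof}

\begin{Lemma}\label{cross}
Let $\delta$ be a reversed string of length $\ell$, and let $\delta'$ be obtained by adding $u$ to each entry, where $0<u<1$. The operator $\Sigma(u):=A((\delta',\delta),(\delta,\delta'))$ maps $W_\ell\otimes W_\ell$ bijectively to itself. Its restriction to this space tends to the identity as $u\to0$.
\end{Lemma}

\begin{proof}
The reversed pairs have noninteger differences, so $\Sigma(u)$ is invertible. By \eqref{comp} we have $\Sigma(u)(E_\ell\otimes E_\ell)=(E_\ell\otimes E_\ell)\Sigma'(u)$, where $\Sigma'(u)$ interchanges the two increasing strings. So $W_\ell\otimes W_\ell$ is preserved.

The restriction is a rational function of $t^u$. Consider the leading coefficient of its Laurent expansion at $u=0$. This is a nonzero endomorphism of the tensor square of a module as in Theorem~\ref{known}$(ii)$, so it is a nonzero scalar. But $\Sigma(u)$ fixes $e_{\{1,\dots,r\}}^{\otimes2\ell}$ for all $u$. Hence the leading term has order $0$ and the scalar is $1$.
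\end{proof}

\subsection{Positivity of the forms}

The following is the complementary series argument of \cite{St,Ta} in the present setting.

\begin{Proposition}\label{stein}
Let $\delta$ be the concatenation of $p$ strings of length $\ell$ with centers $c_1<\dots<c_p$. Suppose $c_i=-c_{p+1-i}$ for all $i$, and $c_p-c_1<1$. Then $B(\delta)$ is positive semidefinite with range $W_\ell^{\otimes p}$.
\end{Proposition}

\begin{proof}
For $0<\tau\le1$ let $\delta(\tau)$ be the same concatenation with centers $\tau c_i$. The sequence $-\delta(\tau)$ is obtained by reversing each string and then reversing the order of the strings. So $B(\delta(\tau))$ is $E_\ell^{\otimes p}$ followed by a product of operators $\Sigma(\tau(c_j-c_i))$, $i<j$, acting on adjacent strings.

By Lemmas~\ref{string} and~\ref{cross}, $B(\delta(\tau))$ vanishes on the orthogonal complement of $W_\ell^{\otimes p}$. On $W_\ell^{\otimes p}$ it is symmetric, invertible and continuous in $\tau$, and it tends to the identity as $\tau\to0$. Its eigenvalues there cannot change sign, so they are positive at $\tau=1$.
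\end{proof}

\begin{Theorem}\label{psd}
If $\alpha\in\cW_m$ then $G_j$ is positive semidefinite for $1\le j\le m$. If $(m-1)\alpha<1$ then $G_m$ is invertible. If $\alpha=1/k$ and $m=k\ell+p$ with $0\le p<k$, then the range of $G_m$ has the character
\begin{gather}\label{rangech}
\big(s_{((\ell+1)^r)}\big)^p\big(s_{(\ell^r)}\big)^{k-p}.
\end{gather}
\end{Theorem}

\begin{proof}
Since $\cW_m\subset\cW_j$ for $j\le m$, it suffices to treat $G_m=B(\gamma)$. If $(m-1)\alpha<1$, apply Proposition~\ref{stein} to $m$ strings of length $1$. This includes the case $\alpha=1/k$ with $k\ge m$.

It remains to consider $\alpha=1/k$ with $k<m$. For $1\le c\le k$ the entries $\gamma_i$ with $i\equiv c\pmod k$ form a string. For $c\le p$ it has length $\ell+1$ and center $\frac1k\big(c-\frac{p+1}2\big)$. For $c>p$ it has length $\ell$ and center $\frac1k\big(c-\frac{k+p+1}2\big)$. Let $\delta^1$ be the concatenation of the first $p$ strings and $\delta^2$ that of the others. In each group the centers are symmetric about $0$ and differ by less than $1$.

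Put $\delta=(\delta^1,\delta^2)$. Then $B(\delta)=B(\delta^1)\otimes B(\delta^2)$. By Proposition~\ref{stein} this is positive semidefinite with range $W_{\ell+1}^{\otimes p}\otimes W_\ell^{\otimes(k-p)}$. The passage from $\gamma$ to $\delta$ reverses only pairs from different strings, whose differences are not integers. So $A(\delta,\gamma)$ is invertible, and it commutes with $\cU$. Both statements now follow from \eqref{congr}.
\end{proof}

\section{Schur positivity}\label{sec5}

\subsection{Rectangles}

\begin{Theorem}\label{rect}
Let $0<q,t<1$, $q=t^\alpha$ and $R=(m^r)$ with $m,r\ge1$. Then $P_R(x;q,t)$ is Schur positive if and only if $\alpha\in\cW_m$, that is,
\[
t\le q^{m-1}\qquad\text{or}\qquad t=q^k\ \text{ for a positive integer }k.
\]
If $t<q^{m-1}$ then $S_{R\lambda}>0$ for all $\lambda\le R$. If $t=q^k$ then $S_{R\lambda}>0$ exactly when $s_\lambda$ occurs in the product \eqref{rangech}.
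\end{Theorem}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. Necessity is Proposition~\ref{nec}. Suppose $\alpha\in\cW_m$ and take $N>mr$. By Theorem~\ref{trace}, $S_{R\lambda}=\Tr(\Theta|H_\lambda)$. The space $H_\lambda$ is stable under all $A_j(u)$. By Theorem~\ref{psd} and Proposition~\ref{postr} the trace is nonnegative. It is positive exactly when $s_\lambda$ occurs in the character of the range of $G_m$. For $t=q^k$ this character is \eqref{rangech}. For $t<q^{m-1}$ it is $(s_{(1^r)})^m$, which contains every $s_\lambda$ with $\lambda\le R$.
\end{proof}

\subsection{Hooks removed or attached}

\begin{Theorem}\label{hooks}
Let $0<q,t<1$, $R=(m^r)$ and $\eta=(a,1^{b-1})$. Then $P_\mu(x;q,t)$ is Schur positive in each of the following cases:
\begin{itemize}
\item[$(i)$] $\mu$ is the complement of $\eta$ in $R$, where $a\le m$, $b\le r$ and $\alpha\in\cW_m$;
\item[$(ii)$] $\mu=(m^r,a,1^{b-1})$, where $a\le m$ and $\alpha\in\cW_m$;
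\item[$(iii)$] $\mu=(m+a,(m+1)^{b-1},m^{r-b})$, where $b\le r$ and $t=q^k$ for a positive integer $k$.
\end{itemize}
\end{Theorem}

\begin{proof}
$(i)$ If $m=1$ then $P_\mu$ is a Schur function, so let $m\ge2$. Use the notation of Proposition~\ref{hooktr}. The operators $\Pi$ and $A_j(u)$ preserve weights, and they commute with $X_i^\pm$ for $i<n$. Let $H$ be the space of vectors killed by $X_1^+,\dots,X_{n-1}^+$ on which $D(x)$ acts by $x_1^{\lambda_1}\cdots x_n^{\lambda_n}y^\eta$. It is stable under $\Pi$ and all $A_j(u)$. Formula \eqref{chartr} for the subalgebra $U_v(\mathfrak{gl}_n)$ and Proposition~\ref{hooktr} give
\[
c\,S_{\mu\lambda}=\Tr(\Pi\Theta|H),\qquad c>0.
\]
The right side is nonnegative by Theorem~\ref{psd} and Proposition~\ref{postr}.

$(ii)$ Let $\lambda\le\mu$. For large $L$ both partitions lie in $(m^L)$. The complement of $\mu$ there is the complement of $\eta$ in $(m^{L-r})$. Apply Lemma~\ref{symm}$(i)$ and part $(i)$.

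$(iii)$ For large $L$ the complement of $\mu$ in $((kL)^r)$ is the complement of $\eta$ in $((kL-m)^r)$. The value $\alpha=1/k$ lies in $\cW_{kL-m}$. Apply Lemma~\ref{symm}$(ii)$ and part $(i)$.
\end{proof}

\begin{Corollary}\label{hag}
Let $\mu$ be a rectangle or one of the shapes in Theorem~$\ref{hooks}$, and let $k$ be a positive integer. For every $\lambda$, the coefficient of $s_\lambda$ in $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ is nonnegative at every real $q>0$. In particular the Jack polynomial $P_\mu^{(1/k)}$ is Schur positive.
\end{Corollary}

\begin{proof}
The coefficient is $S_{\mu\lambda}(q,q^k)$ times a product over the cells of $\mu$.A cell with arm $d$ and leg $l$ contributes $(1-q^{d+k(l+1)})/(1-q)$, which is positive. So Theorems~\ref{rect} and~\ref{hooks} give the result for $q<1$. The case $q>1$ follows from $P_\mu(x;q^{-1},t^{-1})=P_\mu(x;q,t)$ \cite[VI~(4.14)]{Mac}. The case $q=1$ follows by taking the limit \cite[VI.10]{Mac}.
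\end{proof}

\subsection{Measures on the torus}

A symmetric measure on the torus $\mathbb T^m$ can be regarded as a conjugation-invariant measure on $U(m)$. It is \emph{positive-definite} if the integral of every irreducible character is nonnegative.

\begin{Theorem}\label{torus}
$(i)$ For $0<t<1$ and $\alpha>0$, the measure with density
\[
\Delta(y;t,t^\alpha)=\prod_{i\ne j}\frac{(y_i/y_j;t)_\infty}{(t^\alpha y_i/y_j;t)_\infty}
\]
on $\mathbb T^m$ is positive-definite if and only if $\alpha\in\cW_m$.

$(ii)$ For $\beta>0$, the circular $\beta$-ensemble, with density proportional to $\prod_{i<j}|y_i-y_j|^\beta$ on $\mathbb T^m$, is positive-definite if and only if $(m-1)\beta\le2$ or $2/\beta$ is an integer.
\end{Theorem}

\begin{proof}
Normalize the measures to have total mass $1$. They are invariant under multiplication by scalars of modulus one, so characters of nonzero degree have integral zero. The irreducible characters of degree zero are the functions $(y_1\cdots y_m)^{-r}s_{\lambda'}(y)$ with $r\ge1$, $|\lambda|=mr$ and $\lambda_1\le m$.

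The right side of \eqref{C2} equals $\sum_\lambda s_\lambda(x)s_{\lambda'}(y)$. Hence
\begin{gather}\label{dualexp}
s_{\lambda'}(y)=\sum_\mu S_{\mu\lambda}(q,t)P_{\mu'}(y;t,q).
\end{gather}
In $m$ variables $P_{(r^m)}=(y_1\cdots y_m)^r$. By orthogonality the integral of the character above is therefore $S_{(m^r)\lambda}(t^\alpha,t)$. So $(i)$ follows from Theorem~\ref{rect}.

Put $\beta=2\alpha$ and let $t\to1$. Then \eqref{dualexp} becomes the expansion in the Jack polynomials which are orthogonal for $\prod_{i<j}|y_i-y_j|^\beta$ \cite[VI.10]{Mac}. The integrals in $(ii)$ are thus the limits of those in $(i)$. They are nonnegative if $\alpha\in\cW_m$. Otherwise one of them is negative, by Proposition~\ref{nec}.
\end{proof}

\begin{Corollary}
Let $\mathbb E_\beta$ denote the mean in the circular $\beta$-ensemble on $\mathbb T^m$, and suppose $\beta/2\in\cW_m$. Then $\mathbb E_\beta|f|^2\ge\mathbb E_2|f|^2$ for every Schur positive polynomial $f$.
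\end{Corollary}

\begin{proof}
The function $|f|^2$ is a nonnegative combination of irreducible characters. The coefficient of the trivial character is $\mathbb E_2|f|^2$.
\end{proof}

\section{Conclusion}

We expressed the Schur coefficients of a rectangular Macdonald polynomial as traces of a product of Yang--Baxter steps. This product is the ratio of two symmetric forms. Both are semidefinite on the set $\cW_m$, which turned out to be the exact region of Schur positivity. Inserting a projection in the last tensor factor extended the result to rectangles with a hook removed or attached.

Two parts of Haglund's conjecture remain open. The first is the sign of $S_{\mu\lambda}(q,q^k)$ for an arbitrary shape $\mu$. The forms $G_j$ are symmetric because the columns of a rectangle have equal heights and the sequence $\gamma$ is reversed by a change of sign. A general diagram has no such symmetry. By \eqref{split} every $P_\mu$ does occur inside a rectangular polynomial. So it would suffice to find a positive operation which isolates one term of that sum, as $\Pi$ does for hooks.

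The second is the positivity of the coefficients of the powers of $q$, which is not proved here even for rectangles. Is there a graded module, related to the range of $G_m$, whose character is $J_{(m^r)}(x;q,q^k)/(1-q)^{mr}$?

One may also ask whether the symmetric superpolynomials of \cite{D21} have a trace formula like Theorem~\ref{trace}, and whether it has consequences for their signs.

\end{document}
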